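# Holomorphic locally homogeneous structures on compact complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the holomorphic locally homogeneous structures on compact complex surfaces, for all models, and we determine which compact complex surfaces carry a holomorphic Cartan geometry.

## 1. Introduction

This paper finds all of the ways to glue a compact complex surface together from open subsets of a complex homogeneous surface; see table 3 in section 9.

Lie [13] found the local models, and McKay [16] found the global ones. McKay and Pokrovskiy [17] set the goal of classifying the structures with these models on all compact complex surfaces. Klingler [9] settled the primitive models, i.e. the projective and affine structures, following Inoue, Kobayashi and Ochiai [7, 10]. Kobayashi and Ochiai [11] found the surfaces with holomorphic conformal structures, and Beauville [2] described the splittings of tangent bundles. McKay [15] treated Lie's exotic models, up to finite covering. McKay and Pokrovskiy [17] studied the model $\mathcal O(n)$ on primary Hopf surfaces. Dumitrescu and McKay [5] proved that the structures on complex 2-tori are translation invariant. A paper on the general problem is announced in [14]; as far as I know it has not appeared.

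**Theorem 1.1.** *Take any compact complex surface $S$ and any complex homogeneous surface $(X,G)$. The $(X,G)$-structures on $S$ are precisely the reductions to $(X,G)$ of the structures listed in table 3.*

Reductions are defined in section 2. Finding them only requires moving an explicit developing map and holonomy group into the smaller model.

**Theorem 1.2.** *A compact complex surface carries a holomorphic Cartan geometry, with some model, just when it is one of the following:*

1. *the projective plane,*
2. *a flat $\mathbb P^1$-bundle over a curve,*
3. *a quotient of the ball or of the bidisk,*
4. *a surface which is not ruled and has Euler characteristic zero.*

*Each of these surfaces carries a flat one.*

The main new case is the infinite family of models $\mathcal O(n)$, on an arbitrary surface. For every $n$, such structures exist on all Kodaira, Inoue and minimal non-Kähler properly elliptic surfaces. Among Kähler surfaces they exist only on tori and hyperelliptic surfaces. The same argument covers the exotic models, without passing to a finite cover in the answer. We recover the known results on tori, exotic models and projective structures along the way, so that one table holds the whole classification.

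## 2. Structures and their reductions

A *complex homogeneous surface* $(X,G)$ is a connected complex surface with a transitive, effective, holomorphic action of a connected complex Lie group. Throughout, $S$ is a compact connected complex surface, $\tilde S$ is its universal cover, and $\Gamma$ is the deck group.

An *$(X,G)$-structure* on $S$ is a local biholomorphism $\operatorname{dev}\colon\tilde S\to X$ such that, for each $\gamma\in\Gamma$,
$$\operatorname{dev}\circ\gamma=\operatorname{hol}(\gamma)\circ\operatorname{dev}$$
for some $\operatorname{hol}(\gamma)\in G$. Two structures are *equivalent* if their developing maps differ by an element of $G$. We do not divide by automorphisms of $S$. These definitions also make sense for disconnected groups.

Let $\tilde X$ be the universal cover of $X$, with deck group $\pi$. Let $\hat G$ be the group of all lifts to $\tilde X$ of elements of $G$. It is generated by its identity component and by $\pi$, and these commute. Lifting developing maps identifies $(X,G)$-structures with $(\tilde X,\hat G)$-structures.

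Suppose that $\tilde X$ is an open subset of a homogeneous surface $X_0$, and that $\hat G$ is a subgroup of its group $G_0$. A *reduction* of an $(X_0,G_0)$-structure is a map $g\circ\operatorname{dev}$, with $g\in G_0$, whose image lies in $\tilde X$ and whose holonomy lies in $\hat G$. The $(X,G)$-structures are exactly the reductions of $(X_0,G_0)$-structures, modulo $\hat G$.

## 3. Lie's families and the four large models

We use four kinds of model $(X_0,G_0)$.

1. The plane $\mathbb P^2$, with $\operatorname{PSL}(3,\mathbb C)$.
2. The quadric $\mathbb P^1\times\mathbb P^1$, with all of its automorphisms, including the swap.
3. For $n\ge1$, the surface $\mathcal O(n)$ of points $[A:B:W]=[tA:tB:t^nW]$ with $(A,B)\ne0$. Its group consists of the maps
$$[A:B:W]\mapsto[\,g(A,B):W+p(A,B)\,],$$
with $g\in \operatorname{GL}(2,\mathbb C)$ and $p$ homogeneous of degree $n$. Its *affine chart* is $(z,w)=(A/B,\,W/B^n)$.
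4. The *exotic* models. Take a monic polynomial $P$ of positive degree, with divisor $D$, and let $V_D$ be the kernel of $P(\partial_z)$. The group $\mathscr G_D$ consists of the maps $(z,w)\mapsto(z+t,\,bw+q(z))$ of $\mathbb C^2$, with $b\ne0$ and $q\in V_D$.

A map $[A:B:W]$ from a surface to $\mathcal O(n)$ is a local biholomorphism just where the 2-form
$$J=A\,dB\wedge dW-B\,dA\wedge dW+nW\,dA\wedge dB \tag{1}$$
is nonzero. With $n=1$, the same holds for maps to $\mathbb P^2$.

**Lemma 3.1.** *For every complex homogeneous surface $(X,G)$, one of these models has $\tilde X\subset X_0$ open and $\hat G\subset G_0$.*

*Proof.* The simply connected surfaces, and the groups $\pi$ that can commute with their actions, are found in [16]. Table 1 records them and the inclusions. $\square$

**Table 1.**

| Lie's label | $\tilde X$ | $\pi$ consists of | $X_0$ |
|---|---|---|---|
| $A1,A2,A3$ | $\mathbb P^2$, $\mathbb C^2$ | the identity | $\mathbb P^2$ |
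| $C2,C3,C5,\dots,C8,D1,D3$ | products of $\mathbb C$ and $\mathbb P^1$ | translations | $\mathbb P^1\times\mathbb P^1$ |
| $C9$ | the quadric minus its diagonal | the identity, the swap | $\mathbb P^1\times\mathbb P^1$ |
| $B\delta1,B\delta2$ | $\mathbb C^2\setminus0$ | scalars | $\mathcal O(1)$, by $[x:y:1]$ |
| $B\delta3,B\delta4$ | $\mathcal O(n)$ | the identity | $\mathcal O(n)$ |
| $B\gamma1,\dots,B\gamma4$ | $\mathbb C^2$ | translations | $\mathcal O(n)$, by the affine chart |
| $B\beta1,B\beta2$ | $\mathbb C^2$ | maps $(z+t,\,bw+s)$ | $(\mathbb C^2,\mathscr G_{D+[0]})$ |
| $D2$ | $\mathbb C^2$ | maps $(z+t,\,w+se^z)$ | $(\mathbb C^2,\mathscr G_{[0]+[1]})$ |

## 4. Surfaces of Euler characteristic zero

Call a surface *ruled* if it is bimeromorphic to the product of $\mathbb P^1$ with a curve. We use the Enriques–Kodaira classification [1] and Bogomolov's theorem on class VII surfaces with $b_2=0$ [21]. Together they say that a surface with $c_2=0$ which is not ruled is a torus, or a hyperelliptic, Kodaira, properly elliptic, Inoue or Hopf surface. Write $\mathbb H$ for the upper half plane.

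### 4.1. Affine surfaces

Call a map *triangular* if it has the form
$$\tau(u,v)=(au+a_0,\;bv+su+b_0). \tag{2}$$
The following surfaces, which we call *affine surfaces*, have *standard coordinates* on $\tilde S$ in which $\Gamma$ is triangular [6, 7, 20].

- **Tori and hyperelliptic surfaces.** Here $\tilde S=\mathbb C^2$. A finite index subgroup of $\Gamma$ consists of translations, and $\Gamma$ fixes some nonzero constant vector field.
- **Kodaira surfaces.** Here $\tilde S=\mathbb C^2$ and $b=1$. A finite cover is primary, i.e. has $a=1$. On a primary Kodaira surface, no constant $c$ satisfies $s=ca_0$ on all of $\Gamma$.
- **Inoue surfaces.** Here $\tilde S=\mathbb H\times\mathbb C$. The group $\Gamma$ is generated by elements with $a=b=1$ and by one element with $a>1$. On $S_M$, that element has $|b|<1$, and $s=0$ throughout $\Gamma$. On $S^\pm$, that element has $b=\pm1$, and some element with $a=b=1$ has $s\neq0$. These surfaces have no curves and no nonzero holomorphic 1-forms.

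*Triangular coordinates* on an affine surface are any coordinates in which $\Gamma$ is triangular and which differ from the standard ones by an affine transformation.

**Lemma 4.1.** *Let $S$ be an Inoue surface. A holomorphic function on $\tilde S$ which $\Gamma$ multiplies by a character is constant, so vanishes if the character is nontrivial. The only line subbundles of $TS$ are $du=0$ and, on $S_M$, also $dv=0$.*

*Proof.* If the function is not identically zero, it has no zeros, since $S$ has no curves. Its logarithmic differential is then a holomorphic 1-form on $S$, so vanishes.

A line subbundle other than $du=0$ is everywhere transverse to $du=0$, again because there are no curves. So it is $dv=h\,du$, with $a\,(h\circ\tau)=bh+s$ for all $\tau\in\Gamma$. Then $h_v$ is multiplied by $1/a$, so $h_v=0$. Next, $h_u$ is multiplied by $b/a^2$, so $h_u=0$. A constant $h$ solves the equation only on $S_M$, and only if $h=0$. $\square$

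The second statement is well known; see [4].

### 4.2. Elliptic bundles

Take a principal elliptic bundle over a curve $C$ of genus at least one. Its universal cover is $\tilde C\times\mathbb C$. We give it coordinates $(u,v)$ so that $\partial_v$ generates the action of the elliptic curve, and we call any such $v$ a *fiber coordinate*. Deck transformations have the form $(\gamma(u),\,v+\psi_\gamma(u))$.

The cocycle $d\psi_\gamma$ defines the Atiyah class, in $H^1(C,K_C)\cong\mathbb C$. This class vanishes just when the bundle has a holomorphic connection, and just when the surface is Kähler [1]. Any holomorphic line field transverse to the fibers is a connection, because its slope is constant along each compact fiber.

A primary Kodaira surface is such a bundle, of genus one, with no connection. A properly elliptic surface with $c_2=0$ has a finite unramified Galois cover which is such a bundle, of genus at least two [1]. In that case we take $\tilde C=\mathbb H$.

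**Lemma 4.2.** *Let $S$ be properly elliptic with $c_2=0$. If $S$ is Kähler, then $\Gamma$ acts by affine maps on some fiber coordinate. The surface is non-Kähler just when it has a* normal *fiber coordinate, i.e. one with*
$$\gamma^*dv=dv+d\log\gamma'(u)\qquad\text{for all }\gamma\in\Gamma.$$
*The differentials of normal coordinates form an affine space over the $\Gamma$-invariant holomorphic forms $h(u)\,du$.*

*Proof.* Work first on the principal bundle. The cocycle $d\log\gamma'$ represents the Atiyah class of $TC$, which is not zero. So a normal coordinate exists just when the Atiyah class of the bundle is nonzero, and the scale of $v$ is then uniquely determined.

In the Kähler case the connections form an affine space over $H^0(C,K_C)$. In the non-Kähler case the differentials of normal coordinates do. The finite Galois group acts affinely on this space, in the second case by $dv\mapsto\gamma^*dv-d\log\gamma'$. So it has a fixed point. $\square$

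### 4.3. Hopf surfaces

A *contraction* is an automorphism of $\mathbb C^2$ with an attracting fixed point at $0$ whose basin is $\mathbb C^2$. On a Hopf surface, $\tilde S=\mathbb C^2\setminus0$, the group $\Gamma$ acts on $\mathbb C^2$, and $\Gamma$ contains a contraction. There are no nonzero holomorphic 1-forms. In suitable coordinates $\Gamma$ is linear, or else consists of maps $(ax,\,a^my+cx^m)$ for a fixed $m\ge2$ [8, 12].

We use three facts.

- **(H1)** A holomorphic map from $\mathbb C^2\setminus0$ to $\mathbb P^1$, $\mathbb P^2$ or $\mathcal O(n)$ can be written with entire homogeneous coordinates. Indeed, meromorphic functions extend across $0$, and are ratios of coprime entire functions.
- **(H2)** An entire function with no zeros on $\mathbb C^2\setminus0$ does not vanish at $0$.
- **(H3)** Suppose that a germ of biholomorphism $\phi$ at $0$ satisfies $\phi\gamma=\kappa\phi$, for contractions $\gamma$ and $\kappa$. Then $\phi=\kappa^{-j}\phi\gamma^j$ extends $\phi$ to an automorphism of $\mathbb C^2$.

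## 5. $C7$: the product of projective lines

### 5.1. Examples

**Example 5.1.** Suppose that $\tilde S=U_1\times U_2$, with each $U_i$ equal to $\mathbb P^1$, $\mathbb C$ or $\mathbb H$. Suppose that $\Gamma$ preserves the product, perhaps swapping the factors. Take holomorphic quadratic differentials $\varphi_1$ on $U_1$ and $\varphi_2$ on $U_2$ whose sum is $\Gamma$-invariant. Let $f_i\colon U_i\to\mathbb P^1$ have Schwarzian derivative $\varphi_i$. Then $\operatorname{dev}=(f_1(u),f_2(v))$ is a structure.

**Example 5.2.** On a Hopf surface, take global coordinates $(x,y)$ on $\mathbb C^2$ in which $\Gamma$ consists of diagonal and antidiagonal matrices. Then $\operatorname{dev}=(x,y)$ is a structure.

### 5.2. Classification

**Proposition 5.3.** *Every $\mathbb P^1\times\mathbb P^1$-structure on a compact complex surface is one of these examples.*

*Proof.* On $S$ or on a double cover, the two rulings split the tangent bundle. Beauville [2, Theorem C] proved that a compact complex surface with split tangent bundle either is a Hopf surface, or has universal cover a product of two Riemann surfaces, with the splitting lifting to the product splitting. In the second case $\operatorname{dev}=(f_1(u),f_2(v))$, and equivariance says exactly that the sum of the Schwarzians is invariant.

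On a Hopf surface, use (H1) to write $\operatorname{dev}=(A/B,\hat A/\hat B)$. The form $(B\,dA-A\,dB)\wedge(\hat B\,d\hat A-\hat A\,d\hat B)$ has no zeros away from $0$, so none at all by (H2). Hence $\operatorname{dev}$ extends to a local biholomorphism at $0$.

The square of a contraction in $\Gamma$ has as holonomy a pair of Möbius maps, with attracting fixed points at $\operatorname{dev}(0)$. Conjugate that pair to a diagonal linear map. By (H3), $\operatorname{dev}$ is an automorphism of $\mathbb C^2$. The holonomy group preserves $\mathbb C^2\setminus0$, so consists of diagonal and antidiagonal matrices. $\square$

The next lemma makes the functions $f_i$ explicit.

**Lemma 5.4.** *Suppose that a group acts cocompactly on $U=\mathbb P^1$, $\mathbb C$ or $\mathbb H$, preserving a nonzero holomorphic quadratic differential $\varphi$. Then either $U=\mathbb C$ and $\varphi$ is a constant multiple of $du^2$, or $U=\mathbb H$ and the group acts discretely.*

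*Proof.* There is no such $\varphi$ on $\mathbb P^1$. On $\mathbb C$, an affine contraction would force $\varphi=0$. So the group acts by isometries, and $\varphi/du^2$ is bounded, hence constant.

On $\mathbb H$, if the group is not discrete, its closure contains the flow of a Killing field $\xi\neq0$. Since $\xi$ preserves $\varphi$, the function $\varphi(\xi,\xi)$ is a nonzero constant. So the group preserves $\xi$ up to sign, and the hyperbolic length of $\xi$ is bounded. No nonzero Killing field on $\mathbb H$ has bounded length. $\square$

So each $f_i$ is the inclusion $U_i\subset\mathbb P^1$, or an exponential on $\mathbb C$, or the developing map of a projective structure on a compact hyperbolic orbifold.

### 5.3. The surfaces

We list the product decompositions in example 5.1; compare [2, 11]. If one factor is $\mathbb P^1$, then $S$ is a $\mathbb P^1$-bundle over a curve, and the decomposition is a flat connection. If both factors are $\mathbb H$, then $S$ is a quotient of the bidisk, and the decomposition is unique.

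Otherwise one factor is $\mathbb C$. Its tangent line bundle is flat, so $c_2=0$. Since $\tilde S$ is contractible, $S$ is neither ruled nor Hopf. Four cases remain.

- On a torus, every splitting of the tangent bundle is constant. This also settles hyperelliptic surfaces.
- On an Inoue surface, lemma 4.1 leaves only the standard decomposition of $S_M$.
- On a properly elliptic surface, the factor $\mathbb C$ is the fiber direction, by Liouville's theorem. So the other factor is a connection, and $S$ is Kähler.
- A Kodaira surface has no splitting. On the primary cover, the two components of $\partial_v$ project to holomorphic vector fields on the elliptic base. If one projection is nonzero, it vanishes nowhere, and that summand is a connection. If both are zero, $\partial_v$ spans one summand, and the other is a connection.

## 6. $B\delta4$ and $B\beta2$: linear ordinary differential equations

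### 6.1. Definition

In this section $(X,G)$ is $\mathcal O(n)$ or an exotic model. Let $V$ be the space of polynomials in $z$ of degree at most $n$ in the first case, and $V_D$ in the second. The Lie algebra $\mathfrak g$ consists of the vector fields
$$\xi=\bar\xi(z)\,\partial_z+\big(\ell(z)w+q(z)\big)\partial_w,\qquad q\in V.$$
For $\mathcal O(n)$, the polynomial $\bar\xi$ has degree at most two and $\ell-\frac n2\bar\xi'$ is constant. For an exotic model, $\bar\xi$ and $\ell$ are constant.

The *vertical* fields, those with $\bar\xi=0$, form an ideal $\mathfrak r=\mathbb C\,w\partial_w\oplus V\partial_w$. A vertical field $(\lambda w+p)\partial_w$ with $\lambda\ne0$ is conjugate in $G$ to $\lambda w\partial_w$.

The curves on which $z$ is constant give any surface with an $(X,G)$-structure a line subbundle $F\subset TS$. Let $N=TS/F$.

### 6.2. Examples

**Example 6.1.** Take triangular coordinates $(u,v)$ on an affine surface, and a row of table 2. Substitution shows that a triangular map (2) satisfies $\operatorname{dev}\circ\tau=g\circ\operatorname{dev}$ for some $g\in G$ just when it meets the condition in that row. If all of $\Gamma$ meets the condition, we get a structure.

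**Table 2.** Here $c\in\{0,1\}$, and $k$ is an integer with $0\le k\le n/2$.

| Row | Model | $\operatorname{dev}=(z,w)$ | Condition |
|---|---|---|---|
| 1 | $\mathcal O(n)$ | $(u,\ v+cu^{n+1})$ | $c=0$ or $b=a^{n+1}$ |
| 2 | $\mathcal O(n)$ | $(e^u,\ e^{ku}v)$ | $s=0$, and either $a=1$, or $a=-1$ and $2k=n$ |
| 3 | $\mathcal O(n)$ | $(u,\ e^v)$ | $b=1$, $s=0$ |
| 4 | $\mathcal O(n)$ | $(e^u,\ e^v)$ | $b=1$, and $(a,s)=(1,0)$ or $(-1,-n)$ |
| 5 | $\mathscr G_D$ | $(u,\ e^{\mu u}v)$, $\mu$ a simple point of $D$ | $a=1$, $s=0$ |
| 6 | $\mathscr G_D$ | $(u,\ e^{\mu u}(v+cu^m))$, $\mu$ of multiplicity $m\ge2$ in $D$ | $a=1$, and $c=0$ or $b=1$ |
| 7 | $\mathscr G_D$ | $(u,\ e^v)$ | $a=b=1$, $s=0$ |

**Example 6.2.** Let $S$ be a non-Kähler properly elliptic surface with $c_2=0$. Take a normal coordinate $v$ and a $\Gamma$-invariant holomorphic quadratic differential $\varphi(u)\,du^2$. Let $A,B$ be solutions of $y''+\varphi y=0$ with Wronskian one, and put
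$$\operatorname{dev}=[A(u):B(u):e^{nv/2}].$$
The form (1) has no zeros. A deck transformation $\gamma$ multiplies $(A,B)$ by $(\gamma')^{1/2}$ times a constant matrix, and multiplies $e^{nv/2}$ by $(\gamma')^{n/2}$ times a constant. So this is an $\mathcal O(n)$-structure. For $n=1$ these are the known affine structures [9].

**Example 6.3.** On a Hopf surface, take global coordinates $(x,y)$ on $\mathbb C^2$ centered at $0$. Following [17], there are two $\mathcal O(n)$-structures to consider.

1. If $\Gamma$ is linear, $\operatorname{dev}=[x:y:1]$ is a *radial structure*.
2. If $\Gamma$ consists of maps $(ax,\,by+p(x))$ with $\deg p\le n$, then $\operatorname{dev}=[x:1:y]$ is an *eigenstructure*.

**Proposition 6.4.** *Every structure on a compact complex surface modelled on $\mathcal O(n)$ or on an exotic model is one of these examples. The only equivalences among them are the following.*

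- *In example 6.1: the row and the constants $c,k,\mu$ agree, and the change of coordinates is triangular and meets the condition of that row.*
- *In example 6.2: $\varphi$ and $dv$ agree.*
- *In example 6.3: the types agree, and the change of coordinates has the form required of $\Gamma$.*

The proof takes up the rest of this section.

### 6.3. The surfaces

We prove the first lemma for Cartan geometries [19], of which $(X,G)$-structures are the flat ones. The stabilizer of a point of $X$ preserves a tangent line, so $F$ and $N$ are still defined.

**Lemma 6.5.** *If $S$ has a holomorphic Cartan geometry modelled on $(X,G)$, then $c_2=0$ and $S$ is not ruled. Moreover $c_1(F)=\frac n2c_1(N)$ in $H^2(S,\mathbb R)$, where we put $n=1$ for an exotic model.*

*Proof.* The group of $\mathcal O(n)$ multiplies $\partial_w^2\otimes dz^n$ by the character $(\det g)^{-n}$. Composing the Cartan connection with the derivative of this character gives a holomorphic connection on $F^2\otimes N^{-n}$. For an exotic model, both $F$ and $N$ have holomorphic connections for the same reason.

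The curvature $\Theta$ of a holomorphic connection on a line bundle is a holomorphic 2-form, and $i\Theta$ has real cohomology class. So $\int\Theta\wedge\bar\Theta=-\int\Theta\wedge\Theta=0$, and $\Theta=0$. This proves the relation between the Chern classes.

A line field on a surface is integrable, so $c_1(N)^2=0$ by Bott's vanishing theorem [3]. Hence $c_2=c_1(F)c_1(N)=0$, and in particular $S\ne\mathbb P^2$.

Every other ruled surface contains a smooth rational curve with trivial normal bundle. On that curve the degrees of $F$ and $N$ add up to 2 and have ratio $n:2$, so both are positive. Then $TS$ has no trivial quotient on the curve, a contradiction. $\square$

### 6.4. Comparing two structures

Take two structures with the same model and the same $F$, with local charts $(z,w)$ and $(\hat z,\hat w)$. We define three *differences*, each one assuming that the previous ones vanish.

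1. For $\mathcal O(n)$, take the Schwarzian of $\hat z$ with respect to $z$, a section of $N^{-2}$. For an exotic model, take the 1-form $d\hat z-dz$.
2. Now we can choose $\hat z=z$. The function $\partial\hat w/\partial w$ is well defined up to a constant factor. Take its logarithmic differential, a holomorphic 1-form on $S$.
3. Now we can choose $\hat w=w+h(z)$. For $\mathcal O(n)$, take $h^{(n+1)}\,\partial_w\otimes dz^{n+1}$, a section of $F\otimes N^{-n-1}$. For an exotic model, take $(P(\partial_z)h)\,\partial_w$, a section of $F$.

The third difference is independent of the charts by Bol's identity. This says that if $g$ has determinant one and bottom row $(c,d)$, and $\tilde h(gz)=(cz+d)^{-n}h(z)$, then $\tilde h^{(n+1)}(gz)=(cz+d)^{n+2}h^{(n+1)}(z)$.

If all three differences vanish, then $h\in V$ and the two structures are equivalent.

**Lemma 6.6.** *A compact complex torus acting freely and holomorphically on $S$ preserves every $(X,G)$-structure.*

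*Proof.* The action trivializes $TS$ along each orbit. So $F$ defines a holomorphic map from the orbit to $\mathbb P^1$, which pulls the hyperplane bundle back to $N$. On the orbit, $0=c_1(TS)=(1+\frac n2)c_1(N)$. The orbit is Kähler, so the map is constant. Hence the torus preserves $F$.

Compare the structure with its pullback by an element $t$ of the torus. At a fixed point of $S$, the first difference is a holomorphic function of $t$ with values in a fixed vector space. It vanishes at the identity, so it vanishes for all $t$. The same argument then applies to the second difference, and then to the third. $\square$

Each generator of the action therefore develops to an element of $\mathfrak g$. That element commutes with the holonomy and has no zeros on the developed image.

### 6.5. Tori

**Lemma 6.7.** *On a torus, every structure is given by a row of table 2, in some linear coordinates.*

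*Proof.* By lemma 6.6, $F$ is constant. Choose linear coordinates in which $F$ is $du=0$. Then $\partial_v$ develops to a vertical field $\xi=(\lambda w+p)\partial_w$, and $\partial_u$ develops to a field $\xi_1$ commuting with $\xi$, with $\bar\xi_1\ne0$.

After conjugating and rescaling $u$, we have $z=u$, or else the model is $\mathcal O(n)$ and $z=e^u$. In the coordinates $(u,w)$,
$$\xi_1=\partial_u+(\mu w+q)\partial_w,$$
with $\mu$ constant and $q\in V$.

If $\lambda\ne0$, conjugate and rescale $v$ to get $\xi=w\partial_w$. Commutation gives $q=0$, so $w=e^{v+\mu u}$ up to a constant factor. Rename $v+\mu u$ as $v$ to get row 3, 4 or 7.

If $\lambda=0$, commutation gives $dp/du=\mu p$. Rescale $v$ so that $p=e^{\mu u}$. Then
$$w=e^{\mu u}\big(v+h(u)\big), \tag{3}$$
and $h'$ lies in the space $V'=e^{-\mu u}V$ of functions of $u$. This space contains the constants. It is the kernel of a constant coefficient operator $\partial_u^mQ(\partial_u)$ with $Q(0)\ne0$, as follows:

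- for $\mathcal O(n)$ with $z=u$, we have $\mu=0$ and $m=n+1$;
- for $\mathcal O(n)$ with $z=e^u$, we have $\mu=k\in\{0,\dots,n\}$ and $m=1$;
- for an exotic model, $m$ is the multiplicity of $\mu$ in $D$.

So $h\in V'+\mathbb Cu^m$. An element of $G$ removes the part in $V'$, leaving $h=cu^m$. If $m=1$, absorb $cu$ into $v$. Otherwise rescale $v$ and $w$ to get $c\in\{0,1\}$. Finally, the element $(z,w)\mapsto(1/z,\,w/z^n)$ exchanges $k$ with $n-k$. This gives row 1, 2, 5 or 6. $\square$

### 6.6. Elliptic bundles

In this subsection $S\to C$ is a principal elliptic bundle, which either is a primary Kodaira surface or has base of genus at least two. By lemma 6.6, $\partial_v$ develops to some $\xi\in\mathfrak g$.

Such a surface can have many foliations which are transverse to the generic fiber and tangent to a few fibers [4]. The next lemma excludes all of them.

**Lemma 6.8.** *The field $\xi$ is vertical. So $F$ is tangent to the elliptic fibers.*

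*Proof.* Suppose that $\bar\xi\ne0$. The operator $\operatorname{ad}\xi$ maps $\mathfrak r$ into the hyperplane $V\partial_w$, so it has a nonzero kernel $\mathfrak k\subset\mathfrak r$. An element $p\,\partial_w$ of $\mathfrak k$ solves the first order equation $\bar\xi p'=\ell p$. So $\mathfrak k\cap V\partial_w$ has dimension at most one. If that intersection is zero, then $\mathfrak k$ itself has dimension one.

In either case we have found a line $\mathbb C\eta\subset\mathfrak k$ preserved by every element of $G$ that fixes $\xi$. In particular the holonomy preserves this line.

Pull $\eta$ back to $\tilde S$. It commutes with $\partial_v$, so it projects to a holomorphic vector field on $\tilde C$. The projection is not identically zero, because $\eta$ is tangent to $F$, while $\partial_v$ is generically not. The group $\Gamma$ multiplies the projection by a character. So it is a nonzero section of $TC$ tensored with a flat line bundle.

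Therefore $C$ has genus one and the section has no zeros. Then $F$ is everywhere transverse to the fibers, so is a connection. A primary Kodaira surface has none. $\square$

**Lemma 6.9.** *If $C$ has genus at least two, then $S$ is not Kähler and the structure is example 6.2. If $S$ is a primary Kodaira surface, the structure is row 1 or 6 of table 2, after rescaling the standard coordinates.*

*Proof.* By lemma 6.8, $z$ is a function of $u$ and $\xi=(\lambda w+p)\partial_w$. For an exotic model, $dz$ descends to a holomorphic 1-form on $C$ without zeros. So in that case $C$ has genus one, and we can take $z=u$.

*Suppose that $\lambda\ne0$.* Conjugate to get $\xi=\lambda w\partial_w$. The developed image misses the zero section, and the holonomy preserves that section. For an exotic model, $d\log w$ is then $\Gamma$-invariant and defines a connection, which is impossible.

For $\mathcal O(n)$, the function $z(u)$ develops a projective structure on $C$. Write $z=A/B$, where $A,B$ solve an equation $y''+\varphi y=0$ and have Wronskian one. Then $\operatorname{dev}=[A:B:W]$, where $W$ has no zeros and $W_v=\lambda W$. By equivariance, each $\gamma$ multiplies $W$ by $(\gamma')^{n/2}$ times a constant. So $\hat v=\frac2n\log W$ is a fiber coordinate with
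$$\gamma^*d\hat v=d\hat v+d\log\gamma'.$$
In genus one, $\gamma'=1$ and we get a connection, which is impossible. In higher genus, $\hat v$ is normal. So $S$ is not Kähler, by lemma 4.2, and we have example 6.2.

*Suppose that $\lambda=0$.* For $\mathcal O(n)$, the expression
$$\frac{\partial_w^2\otimes dz^n}{\xi^2}=\frac{dz^n}{p^2}$$
defines a holomorphic $n$-differential on $\tilde C$ without zeros, which $\Gamma$ multiplies by a character. So $C$ has genus one. A projective structure on an elliptic curve develops by $z=u$ or $z=e^u$, after rescaling $u$.

So for either kind of model, $S$ is a primary Kodaira surface and the holonomy acts on $z$ by affine maps. As the holonomy fixes $\xi$, it multiplies $p$ by constants. Hence $d\log p$ is a holomorphic 1-form on $C$, and $p=e^{\mu u}$ after rescaling $v$. So $w$ has the form (3), with $V'$, $m$ and $Q$ as in lemma 6.7.

Equivariance under a deck transformation $(u+a_0,\,v+su+b_0)$ says that
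$$h(u+a_0)-h(u)+su+b_0\in V'.$$
Let $R=\partial_u^mQ(\partial_u)h$. If $m=1$, then $R(u+a_0)-R(u)=-Q(0)s$. So $R'$ is an entire elliptic function, hence constant, and $s$ is a fixed multiple of $a_0$. This is impossible on a Kodaira surface.

So $m\ge2$. Then $R$ itself is an entire elliptic function, hence constant, and $h\in V'+\mathbb Cu^m$. This gives row 1 or 6. $\square$

### 6.7. Inoue surfaces

**Lemma 6.10.** *On an Inoue surface there are no exotic structures. Every $\mathcal O(n)$-structure is $\operatorname{dev}=(u,v)$ or, on $S_M$, also $\operatorname{dev}=(v,u)$.*

*Proof.* An exotic structure would give a nonzero holomorphic 1-form $dz$.

For $\mathcal O(n)$, lemma 4.1 shows that $F$ is $du=0$, after perhaps swapping $u$ and $v$ on $S_M$. Compare the structure with $\operatorname{dev}=(u,v)$. The second difference is a holomorphic 1-form, so vanishes. The first and third are functions on $\tilde S$ which $\Gamma$ multiplies by the characters $a^{-2}$ and $b/a^{n+1}$.

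For some element of $\Gamma$, either $|a|>1\ge|b|$ or, after the swap, $|a|<1<|b|$. So both characters are nontrivial, and both differences vanish by lemma 4.1. $\square$

### 6.8. Hopf surfaces

**Lemma 6.11.** *On a Hopf surface there are no exotic structures, and every $\mathcal O(n)$-structure is example 6.3.*

*Proof.* Again there is no 1-form $dz$. For $\mathcal O(n)$, use (H1) to write $\operatorname{dev}=[A:B:W]$ with entire functions. By (H2), the form $J$ in (1) does not vanish at $0$. Take a contraction $\gamma\in\Gamma$, with holonomy $\kappa$.

*Suppose that $(A,B)\neq0$ at the origin.* Then $\operatorname{dev}$ extends to a local biholomorphism at $0$. Move $\operatorname{dev}(0)$ to $(z,w)=(0,0)$, which is then an attracting fixed point of $\kappa$. Move the other fixed point of $\kappa$ on the $z$-line to infinity. Now $\kappa(z,w)=(az,\,bw+p(z))$, with $|a|,|b|<1$ and $p(0)=0$, which is a contraction.

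By (H3), $\operatorname{dev}$ is a biholomorphism from $\mathbb C^2$ onto the affine chart. The holonomy group preserves the punctured chart, so it consists of maps $(az,\,bw+p(z))$. This is an eigenstructure.

*Suppose that $A=B=0$ at the origin.* There $J=nW\,dA\wedge dB$, so $W(0)\neq0$ and $\phi=W^{-1/n}(A,B)$ is a local coordinate system at $0$. Write $\kappa$ as $[g(A,B):W+p(A,B)]$. For a suitable choice of $g$,
$$\phi\circ\gamma=(1+p\circ\phi)^{-1/n}\,g\phi.$$
So $g$ has the same eigenvalues as the derivative of $\gamma$ at $0$, and they have modulus less than one. Therefore $p_1\mapsto p_1\circ g-p_1$ is invertible on homogeneous polynomials of degree $n$. Conjugating by a map $W\mapsto W+p_1$, we can make $p=0$.

Now $\phi\gamma=g\phi$. By (H3), $\phi$ extends to an automorphism of $\mathbb C^2$, and $\operatorname{dev}=[\phi:1]$. The developed image is the complement of the section $W=0$, so the holonomy preserves that section. Hence $\Gamma$ is linear in the coordinates $\phi$. This is a radial structure. $\square$

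**Remark 6.12.** Resonances give further equivariant maps; compare the hyperresonant surfaces in [17]. For example, let $\gamma=(t^nx,\,ty)$. Take a polynomial $R$, not divisible by $y$, which is homogeneous of degree $d>1$ for the weights $(n,1)$. Then $[y:R:x]$ is equivariant, and is a local biholomorphism where $R\neq0$. But $J=(d-1)R\,dy\wedge dx$, so it branches along $R=0$. Lemma 6.11 shows that no unbranched structures arise beyond example 6.3.

### 6.9. Proof of proposition 6.4

By lemma 6.5, $S$ is one of the surfaces of section 4. Lemmas 6.10 and 6.11 settle Inoue and Hopf surfaces. In the other cases, pull the structure back to a finite Galois cover which is a torus or a principal elliptic bundle, and apply lemma 6.7 or 6.9.

If $S$ is an affine surface, we get a row of table 2, in coordinates which are affine in the standard ones. Since $\Gamma$ preserves $F$, these coordinates are triangular. Equivariance is the condition in that row.

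If $S$ is properly elliptic, we get example 6.2 on the cover. The structure determines $\varphi$, through its transverse projective structure. It also determines the section $W=0$, as the zero locus of $\xi$. So it determines $W$ up to a constant factor, and hence determines $dv$. Therefore $\varphi\,du^2$ is $\Gamma$-invariant and $v$ is normal for all of $\Gamma$. This also settles the equivalences in example 6.2.

In example 6.1, the constant vector fields develop to an abelian subalgebra of $\mathfrak g$, and an equivalence conjugates these subalgebras. The rows, and the constants $k$ and $\mu$, are distinguished by three invariants of the subalgebra:

- whether it acts on the $z$-line by translations or by dilations;
- whether its vertical line lies in $V\partial_w$;
- if so, the $G$-orbit of that line.

The values $c=0$ and $c=1$ are inequivalent because $u^m\notin V'+\mathbb Cu$ when $m\ge2$. An equivalence preserves $F$, so within a row it is a triangular change of coordinates meeting the condition.

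In example 6.3, only radial structures develop onto the whole $z$-line. For each type, the elements of $G$ preserving the developed image were found in lemma 6.11. $\square$

## 7. $A1$: the projective plane

The surface $\mathcal O(1)$ is the complement of a point in $\mathbb P^2$, and its group is the stabilizer of that point. The following is a form of Klingler's classification [9]. We include a short derivation from section 6.

We quote two results. A compact complex surface with a holomorphic projective connection is $\mathbb P^2$, or a ball quotient, or has a holomorphic affine connection [10]. In the last case it is not ruled and has $c_2=0$ [7]. On $\mathbb P^2$ and on ball quotients, the standard projective structure is the only one [9, 18].

**Proposition 7.1.** *On any other compact complex surface, every projective structure comes from an $\mathcal O(1)$-structure.*

*Proof.* We need a point of $\mathbb P^2$ which is fixed by the holonomy and missed by the developing map.

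Suppose that a vector field on $S$ without zeros preserves the structure. It develops to a nonzero traceless matrix commuting with the holonomy, and the developed image misses all eigenlines of that matrix. Either the matrix has a one-dimensional eigenspace, or it is nilpotent of rank one and its image is an eigenline. In both cases we have the required point.

The geodesic equations of two projective structures differ by a holomorphic section of $\operatorname{Sym}^3T^*S\otimes\Lambda^2TS$, which vanishes only if the structures are equivalent. So, as in lemma 6.6, a free torus action preserves every projective structure.

A principal elliptic bundle with a projective structure therefore has an $\mathcal O(1)$-structure. By proposition 6.4, this excludes Kähler properly elliptic surfaces. Each torus, hyperelliptic, Kodaira or non-Kähler properly elliptic surface has a vector field without zeros that comes from the torus action on its finite cover. This settles those surfaces.

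On an Inoue surface, compare with the structure $\operatorname{dev}=(u,v)$. The difference is
$$\textstyle\sum_j h_j\,du^{3-j}dv^j\otimes\partial_u\wedge\partial_v.$$
The nonzero coefficient $h_j$ with largest $j$, if there is one, is multiplied by $a^{j-2}b^{1-j}$. By lemma 4.1, it is constant, $j=2$, and the surface is $S^+$. Then $h_2\,dv^2+h_1\,du\,dv+h_0\,du^2$ is $\Gamma$-invariant. The orthogonal complement of $\partial_v$ for this form is a second line subbundle of $TS$, contradicting lemma 4.1. So the structure is $(u,v)$, which is an $\mathcal O(1)$-structure.

On a Hopf surface, (H1), (H2) and (1) show that $\operatorname{dev}$ extends to a local biholomorphism at $0$. The holonomy of a contraction has an attracting fixed point at $\operatorname{dev}(0)$, so is linear in some affine chart centered there. By (H3), $\operatorname{dev}$ maps $\mathbb C^2$ biholomorphically onto that chart. So $\operatorname{dev}(0)$ is the required point. $\square$

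Theorem 1.1 now follows from lemma 3.1 and propositions 5.3, 6.4 and 7.1.

## 8. Cartan geometries

*Proof of theorem 1.2.* The stabilizer of a point of $X$ lifts isomorphically to the stabilizer in $\hat G$ of a point of $\tilde X$. By lemma 3.1, extending the structure group turns a Cartan geometry modelled on $(X,G)$ into one with one of our four models.

- For $\mathbb P^2$, we get a holomorphic projective connection. The results quoted in section 7 put $S$ on the list.
- For $\mathbb P^1\times\mathbb P^1$, the tangent bundle of $S$ or of a double cover splits. Beauville's theorem and section 5.3 put $S$ on the list.
- For the other two models, lemma 6.5 does.

Conversely, $\mathbb P^2$, flat $\mathbb P^1$-bundles, and quotients of the ball and bidisk have their standard structures. Take a surface with $c_2=0$ which is not ruled. An affine surface has row 1 of table 2, with $c=0$. A Kähler properly elliptic surface has example 5.1, by lemma 4.2, and a non-Kähler one has example 6.2. A Hopf surface has example 6.3 for large $n$, by the normal forms in section 4.3. Each of these structures is a flat Cartan geometry. $\square$

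## 9. The big table

**Table 3.** All structures on compact complex surfaces with the four models of section 3. Every other holomorphic locally homogeneous structure is a reduction of one of these. The coordinates $(u,v)$ on Kodaira and Inoue surfaces are the standard ones. Properly elliptic surfaces are assumed to have $c_2=0$; their base has genus $g$, and they have $r$ multiple fibers.

| Model | Surface | Developing map | Choices |
|---|---|---|---|
| $\mathbb P^2$ | $\mathbb P^2$, ball quotient | inclusion | none |
| | any other | an $\mathcal O(1)$-structure below | |
| $\mathbb P^1\times\mathbb P^1$ | flat $\mathbb P^1$-bundle | $(f(u),v)$ | a flat connection, and a projective structure on the base |
| | bidisk quotient | $(f_1(u),f_2(v))$ | an invariant pair of projective structures, standard on any factor on which the action is not discrete |
| | Kähler properly elliptic | $(f(u),v)$ or $(f(u),e^v)$ | a fiber coordinate on which $\Gamma$ acts affinely, and a projective structure on the base orbifold; $e^v$ requires $dv^2$ to be invariant |
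| | torus, hyperelliptic | $(u,v)$, $(e^u,v)$, $(e^u,e^v)$ | linear coordinates in which $\Gamma$ preserves the product and, respectively, $0$, $du^2$, $du^2+dv^2$ |
| | Inoue $S_M$ | $(u,v)$ | none |
| | Hopf | $(x,y)$ | coordinates as in example 5.2 |
| $\mathcal O(n)$ | torus, hyperelliptic | rows 1–4 of table 2 | triangular coordinates meeting the condition |
| | Kodaira | $(u,\ v+cu^{n+1})$ | any $c\in\mathbb C$ if $a^{n+1}=1$ on $\Gamma$; otherwise $c=0$ |
| | non-Kähler properly elliptic | $[A(u):B(u):e^{nv/2}]$ | $(\varphi,dv)$, in an affine space of dimension $4g-3+r$ |
| | Inoue $S_M$ | $(u,v)$ or $(v,u)$ | two structures |
| | Inoue $S^\pm$ | $(u,v)$ | none |
| | Hopf | $[x:y:1]$ or $[x:1:y]$ | coordinates as in example 6.3 |
| $\mathscr G_D$ | torus, hyperelliptic | rows 5–7 of table 2 | triangular coordinates meeting the condition |
| | primary Kodaira | $(tu,\ e^{\mu tu}(v+cu^m))$ | $t\in\mathbb C^\times$, $c\in\mathbb C$, and $\mu$ of multiplicity $m\ge2$ in $D$ |
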